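# Real-valued dimensions, scalars and imaginaries in the asymptotic couple of logarithmic transseries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehret, Kaplan and Pynn-Coates classified the integer-valued definable dimension functions on models of the theory of the asymptotic couple of logarithmic transseries. We remove both integrality and definability, and classify all real-valued additive dimensions on all interpretable sets. We do the same for the two-sorted couple with its field of scalars. Along the way we prove quantifier elimination and a Small Sets Theorem for the two-sorted couple, and show that the one-sorted couple eliminates imaginaries after adding one sort of balls.

## 1. Introduction

Order $\Gamma_{\log}=\bigoplus_{i\in\mathbb N}\mathbb Re_i$ lexicographically. Let $v(x)$ be the index of the first nonzero coordinate of $x$, with $v(0)=\infty$. Put
$$\psi_i=e_0+\dots+e_i,\qquad \psi(x)=\psi_{v(x)}\quad(x\ne0),\qquad \Psi=\{\psi_i:i\in\mathbb N\}.$$
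Then $(\Gamma_{\log},\psi)$ is the asymptotic couple of the field $\mathbb T_{\log}$ of logarithmic transseries. We consider two theories.

- $T_1=T_{\log}$ is the theory of the ordered group $\Gamma_{\log}$ with $\psi$.
- $T_2$ is the theory of its two-sorted expansion by the ordered field $\mathbb R$ and the scalar multiplication $\mathbb R\times\Gamma_{\log}\to\Gamma_{\log}$. This extra structure is also induced by $\mathbb T_{\log}$.

These two structures are the *standard models*. In an arbitrary model, $\Gamma$ denotes the group and $k$ the scalar field. Put $K=\mathbb Q$ for $T_1$ and $K=k$ for $T_2$. "Definable" allows parameters.

### Previous results

Gehret [G] proved quantifier elimination for $T_1$. The best previous result on its dimensions is the Dimension Theorem of Gehret, Kaplan and Pynn-Coates [GKP, Theorem 1.1]. It says that the dimension functions in the sense of van den Dries [vdD] on a model of $T_1$ form a family $(\dim_\phi)_{\phi\in\Psi\cup\{\infty\}}$. By definition, such functions are integer-valued and definable in families.

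The same paper characterizes the small definable sets and shows that $T_1$ does not eliminate imaginaries. It leaves $T_2$ open, expecting the new discrete sets to be orthogonal to $\Psi$ [GKP, §6.3].

Fujita [Fu1, Fu2] has since studied van den Dries dimension functions on definably complete d-minimal structures and on weakly o-minimal structures. Our structures belong to neither class. A small-sets theorem with scalars is known for the different theory of *closed* asymptotic couples [ADH2].

### New results

**Definition.** A *dimension* assigns a real number $d(X)\ge0$ to each nonempty definable set, with $d(\emptyset)=-\infty$, so that:

- **(A1)** Singletons have dimension $0$, and $d(\Gamma)=1$.
- **(A2)** $d(X\cup Y)=\max(d(X),d(Y))$.
- **(A3)** If $f:X\to Y$ is a definable surjection and $r\le d(f^{-1}(y))\le r'$ for all $y\in Y$, then $d(Y)+r\le d(X)\le d(Y)+r'$.

Dimensions on interpretable sets are defined by the same axioms.

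By [vdD, 1.5], the van den Dries dimension functions are exactly the integer-valued dimensions that are definable in families. For $T_2$, that notion refers to $\Gamma$ with its induced structure.

**Definition.** A *gauge* is a map $\|\cdot\|:\Gamma\to[0,1]$ such that:

- **(G1)** $\|0\|=0$ and $\sup_x\|x\|=1$.
- **(G2)** $|x|\le2|y|$ implies $\|x\|\le\|y\|$.
- **(G3)** For $T_2$ only: $v(y)\le v(x)+1$ implies $\|x\|\le\|y\|$.

**Theorem 1.** *Let $\mathcal M$ be any model of $T_1$ or $T_2$.*

*(a) The rule $\|x\|=d([0,|x|])$ is a bijection from the dimensions on $\mathcal M$ onto the gauges.*

*(b) Its inverse is given, for nonempty definable $X\subseteq\Gamma^n$, by*
$$d(X)=\sup\Big\{\sum_{j=1}^n\|\delta_j\|\ :\ a+U\prod_{j=1}^n[0,\delta_j]\subseteq X,\ \ a\in\Gamma^n,\ U\in GL_n(K),\ \delta_j\ge0\Big\}.$$

*(c) Every dimension extends uniquely to a dimension on the interpretable sets.*

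**Corollary 2.**

*(a) On a model of $T_1$, the integer-valued dimensions correspond to the proper convex subgroups of $\Gamma$. The van den Dries dimension functions correspond to the definable ones. This last assertion is the Dimension Theorem of [GKP].*

*(b) On the standard model of $T_1$, the dimensions correspond to the real sequences $1=r_0\ge r_1\ge\dots\ge0$, by $r_i=d([0,e_i])$.*

*(c) Every model of $T_2$ has exactly one van den Dries dimension function. It assigns to a nonempty $X\subseteq\Gamma^n$ the largest $m$ such that some coordinate projection of $X$ to $\Gamma^m$ has interior. On the standard model of $T_2$ there is no other dimension at all.*

Two structural theorems accompany the classification. The first confirms the expectation in [GKP, §6.3].

**Theorem 3.**

*(a) $T_2$ has quantifier elimination and an explicit axiomatization in the three-sorted presentation of §3. It is decidable.*

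*(b) In a model of $T_2$, every definable subset of $k^a\times\Psi^b$ is a finite disjoint union of products $S\times J$, with $S$ semialgebraic and $J$ definable in $(\Psi,<)$.*

*(c) For a definable $X\subseteq\Gamma$ in such a model, the following are equivalent:*

1. *$X$ has empty interior.*
2. *For some finite $A\subseteq\Gamma$ and some $m$, every element of $X$ is a $k$-linear combination of at most $m$ elements of $A\cup\Psi$.*
3. *Some finitely iterated derived set of $X$ is empty.*
4. *$X$ is a finite union of discrete sets.*
5. *$X$ is in definable bijection with a finite disjoint union of products as in (b).*

A *ball* is a coset of a definable convex subgroup of $\Gamma$. Points count as balls.

**Theorem 4.** *$T_1$ eliminates imaginaries after adding the sort of balls.*

**Sources of ideas.** The triangle argument in Lemma 6.1, and the idea of perturbing a tuple modulo the span of $\Psi$, come from [GKP]. Section 3 uses standard Hahn-space arguments [ADH1]. Lemma 6.2 is modelled on the Rogers–Shephard inequality for sections and projections. For definable integer-valued dimensions, extension to imaginaries is a known construction; see [Fo].

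## 2. Conventions and quoted facts

In any model, let $I$ be a copy of the ordered set $\Psi$, and write $\Psi=\{\psi_i:i\in I\}$. It has a least element $0$ and a successor map $i\mapsto i+1$. Put $I_\infty=I\cup\{\infty\}$, with $\infty+1=\infty$. Define $v:\Gamma\to I_\infty$ by $\psi(x)=\psi_{v(x)}$ and $v(0)=\infty$. Put
$$e_0=\psi_0,\qquad e_{i+1}=\psi_{i+1}-\psi_i,\qquad e_\infty=0,\qquad H_i=\{x:v(x)\ge i\}.$$

A statement holds *by transfer* if it is a family of first-order sentences true in the standard model. For example, by transfer:

- The definable convex subgroups are the $H_i$, $i\in I_\infty$. We call $i$ the *radius* of a coset of $H_i$.
- Every nonempty definable subset of $I^m$ has a lexicographically least element.

Since $k$ embeds in $\Gamma$ by $c\mapsto ce_0$, parameters may be taken in $\Gamma$. Every definable set is in definable bijection with a subset of some $\Gamma^n$.

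Gehret's language for $T_1$ consists of the ordered group language, division by positive integers, a default value $\infty$, and the functions $\psi,s,p$. In the standard model, $s(y)=\psi_i$ where $i$ is least with $y_i\ne1$. Also $p(\psi_{i+1})=\psi_i$, and $p$ equals $\infty$ elsewhere. By transfer, for $y,z\in\Gamma$, $\beta\in\Psi$ and $F\in\{\psi,s\}$,
$$s(y)=\beta\iff\psi(y-\beta)=\beta,\qquad\quad y\in\Psi\iff y=p(s(y)),\tag{1}$$
$$F(y+z)\ge\min(F(y),\psi(z)),\qquad\quad \psi(y-z)\ge\min(F(y),F(z)).\tag{2}$$

We use two results of Gehret.

**Fact A** [G, Lemma 5.1, Theorem 5.2]. In this language $T_1$ has quantifier elimination and a universal axiomatization. Hence it has definable Skolem functions.

**Fact B** [G, Theorem 6.3]; see also [GKP, §4.5]. In a model of $T_1$, a definable $g:I\to\Gamma$ has the form $g(i)=c+\sum_{j=-N}^Nq_j\psi_{i+j}$ for all large $i$, with $c\in\Gamma$ and $q_j\in\mathbb Q$.

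## 3. Quantifier elimination with scalars

The idea is to adjoin the vector $(1,1,1,\dots)$. This replaces $\psi$ by a cross-section of the valuation.

Let $T_3$ have sorts $k$, $I_\infty$ and $V$. Its language consists of the ordered field language with inversion on $k$, the symbols $0,\infty,<,+1$ on $I_\infty$, the $k$-vector space operations on $V$, and maps
$$v:V\to I_\infty,\qquad t:I_\infty\to V,\qquad \operatorname{lc},L:V\to k.$$
The axioms are:

1. $k$ is real closed, $I\equiv(\mathbb N,0,+1,<)$, and $\infty=\infty+1$ lies above $I$.
2. $V$ is a $k$-vector space. We have $v(x)=\infty$ exactly for $x=0$, $v(cx)=v(x)$ for $c\ne0$, and $v(x+y)\ge\min(v(x),v(y))$.
3. $v(t_i)=i$, $\operatorname{lc}(0)=0$, and $v(x-\operatorname{lc}(x)t_{v(x)})>v(x)$ for $x\ne0$.
4. $L$ is linear and $L(t_i)=1$ for $i\in I$.

Write $\operatorname{lt}(x)=(v(x),\operatorname{lc}(x))$. The axioms give $\operatorname{lc}(cx)=c\operatorname{lc}(x)$, and $\operatorname{lt}(x+y)=\operatorname{lt}(x)$ when $v(y)>v(x)$.

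**Proposition 3.1.** *$T_3$ has quantifier elimination and is complete.*

*Proof.* Let $\mathcal V,\mathcal V'\models T_3$, with $\mathcal V'$ being $|\mathcal V|^+$-saturated. Let $\sigma$ embed a substructure $(k_0,I_0,V_0)$ of $\mathcal V$ into $\mathcal V'$. We extend $\sigma$ to $\mathcal V$.

*Step 1.* Suppose $\sigma$ has been extended to embeddings of a subfield $k_1\supseteq k_0$ and of a substructure $I_1\supseteq I_0$ of the index sort. We extend it to $V_1=\operatorname{span}_{k_1}(V_0\cup t(I_1))$.

Nonzero vectors with distinct values are linearly independent. So a nonzero finite-dimensional $k_0$-subspace $E\subseteq V_0$ has an element $x$ of least value. Since $\operatorname{lc}(E)\subseteq k_0$,
$$E=k_0x\oplus\{y\in E:v(y)>v(x)\}.$$
By induction, $E$ has a basis with distinct values.

Add finitely many $t_i$ with $i\in I_1\setminus I_0$ to this basis. The resulting vectors $b_j$ still have distinct values. Let $b'_j$ be $\sigma b_j$ or $t_{\sigma i}$, as appropriate. Then $v$, $\operatorname{lc}$ and $L$ take corresponding values at $b_j$ and $b_j'$.

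The leading term of $\sum c_jb_j$ is that of its summand of least value. Hence
$$\sum c_jb_j\longmapsto\sum\sigma(c_j)b'_j\qquad(c_j\in k_1)$$
is well defined, injective, and preserves $v$, $\operatorname{lc}$ and $L$. These maps are compatible, and their domains have directed union $V_1$. So $(k_1,I_1,V_1)$ is a substructure, and $\sigma$ extends to it.

*Step 2.* By Step 1 and quantifier elimination in the sorts $k$ and $I_\infty$ separately, we may assume $k_0=k$ and $I_0=I_\infty$. Every subspace containing $V_0$ now gives a substructure. Let $a\in V\setminus V_0$. To extend $\sigma$ to $V_0\oplus ka$, it suffices to find $a'$ with
$$L(a')=\sigma L(a),\qquad \operatorname{lt}(a'-\sigma x)=\sigma\operatorname{lt}(a-x)\quad(x\in V_0).$$

Given $x_1,\dots,x_m\in V_0$, number them so that $i=v(a-x_1)$ is the largest of the $v(a-x_j)$. Put
$$z=x_1+\operatorname{lc}(a-x_1)t_i,\qquad y=z+L(a-z)t_{i+1}.$$
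Then $y\in V_0$, $L(y)=L(a)$ and $v(a-y)>i$. So $\sigma y$ satisfies the condition on $L$ and the conditions for $x_1,\dots,x_m$. Saturation gives $a'$, and Zorn's lemma completes the extension.

This proves quantifier elimination. All models share the substructure $(\mathbb Q,\mathbb N\cup\{\infty\},\bigoplus_{i\in\mathbb N}\mathbb Qt_i)$, so $T_3$ is complete. ∎

*Proof of Theorem 3(a) and (b).* Take for $V$ the eventually constant real sequences. Let $L$ be the limit, $\operatorname{lc}$ the first nonzero entry, and $t_i$ the sequence of $i$ zeros followed by ones. This is a model of $T_3$. It defines the standard model of $T_2$ by
$$\Gamma=\ker L,\qquad x>0\iff\operatorname{lc}(x)>0,\qquad \psi_i=t_0-t_{i+1}.\tag{3}$$

Conversely, the standard model of $T_2$ defines this structure without parameters. Represent $V=\Gamma\oplus kt_0$ as $\Gamma\times k$, with $L$ the second projection and $t_{i+1}=t_0-\psi_i$. For $0\ne x\in\Gamma$, $\operatorname{lc}(x)$ is the unique $c$ with $v(x-ce_{v(x)})>v(x)$. For $z\in V$, $\operatorname{lt}(z)$ is the eventual value of $\operatorname{lt}(z-L(z)t_i)$ as $i$ increases.

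By transfer, every model of $T_2$ defines a model of $T_3$ from which it is recovered by (3). Since $T_3$ is complete and recursively axiomatized, (a) follows.

By Step 1 and quantifier elimination, the type of $(c,i)\in k^a\times I^b$ over a model $(k_0,I_0,V_0)$ is determined by the type of $c$ over the field $k_0$ and the type of $i$ over the order $I_0$. Compactness gives (b). ∎

## 4. Convex cells

In this section the theory is $T_1$ or $T_2$. For $T_1$, put $\operatorname{lt}(x)=(v(x),\operatorname{sign}x)$. In both theories the fibers of $\operatorname{lt}$ on $\Gamma$ are order-convex, and all except $\{0\}$ are open.

For finite $A\subseteq\Gamma$, put $W(A)=\operatorname{span}_K(A\cup\Psi)$.

- An *$A$-form* on $\Gamma^n$ is a function $\ell(x)=q\cdot x+w$ with $q\in K^n$ and $w\in W(A)$.
- An *$A$-cell* is a set defined by finitely many conditions $\operatorname{lt}\ell(x)=\lambda$, with $\ell$ an $A$-form and $\lambda$ a constant.
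- An *$A$-partition* is a definable map from $\Gamma^n$ into a finite product of copies of $I_\infty$, of finite sets and (for $T_2$) of $k$, whose nonempty fibers are $A$-cells.

Cells are closed under midpoints. Cells in $\Gamma$ are order-convex.

**Proposition 4.1.** *Every $A$-definable subset of $\Gamma^n$ is a union of fibers of an $A$-partition.*

*Proof.* Any two $A$-partitions have a common refinement.

*The case $T_1$.* For $y\in\Gamma$ put
$$\theta(y)=\big(\operatorname{lt}(y),\ \operatorname{lt}(y-sy),\ \operatorname{lt}(y-psy)\big),$$
with a default last entry if $psy=\infty$. By (1), $\theta(y)=\theta(y_0)$ holds exactly when
$$\operatorname{lt}(y-\beta)=\operatorname{lt}(y_0-\beta)\quad\text{for all }\beta\in\{0,sy_0,psy_0\}\setminus\{\infty\}.\tag{4}$$
In that case $y$ and $y_0$ have the same sign and the same values of $\psi$ and $s$. By (1), either $y=y_0$ or neither lies in $\Psi$. So $py=py_0$ too.

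We show by induction that each term over $A$ equals an $A$-form or $\infty$ on each fiber of some $A$-partition. The linear operations preserve this property. Suppose $h$ works for $\tau$. Refine $h$ by $\theta\circ\tau$, using a default value where $\tau=\infty$. By (4), the result is an $A$-partition. On its fibers the sign of $\tau$ is constant, and $\psi\tau$, $s\tau$, $p\tau$ are constants in $\Psi\cup\{\infty\}$. This completes the induction.

Applying this to terms and their differences makes any finite set of atomic formulas constant on fibers. Now use Fact A.

*The case $T_2$.* Work in the associated model of $T_3$, with the variables restricted to $\Gamma$. Temporarily allow forms with constant term in $W(A)\oplus kt_0$, which contains every $t_i$.

By induction, on the fibers of a suitable partition, a given $V$-valued term is a form and a given term of another sort is constant. For $v(\tau)$ and $\operatorname{lc}(\tau)$, refine by $\operatorname{lt}\circ\tau$. For $L(\tau)$, note that $L(q\cdot x+w)=L(w)$ on $\Gamma^n$. The other operations need only common refinement. Since $\tau=\tau'$ is equivalent to $v(\tau-\tau')=\infty$, Proposition 3.1 gives a partition with these more general forms.

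Finally, let $\ell=\ell_0+ct_0$, where $\ell_0$ is an $A$-form and $c\ne0$. Then $\ell$ does not vanish on $\Gamma^n$. So a satisfiable condition $\operatorname{lt}\ell(x)=(j,b)$ has $j\in I$. This condition is unchanged if we replace $\ell$ by the $A$-form $\ell-ct_{j+1}=\ell_0+c\psi_j$. ∎

Let $P_m(A)$ be the set of sums of at most $m$ terms $cy$ with $y\in A\cup\Psi$ and $c\in K$. For $T_1$, we also require the numerator and denominator of $c$ to have absolute value at most $m$. These sets are definable, increase with $m$, and have union $W(A)$.

For $T_1$, the next lemma is part of the Small Sets Theorem of [GKP].

**Lemma 4.2.** *An $A$-definable $X\subseteq\Gamma$ with empty interior lies in some $P_m(A)$. The $(m+1)$-st derived set of $P_m(A)$ is empty.*

*Proof.* Pass to an $\aleph_0$-saturated extension. If $a\notin W(A)$, no nonconstant $A$-form vanishes at $a$, so every $A$-cell containing $a$ is a neighbourhood of $a$. Proposition 4.1 gives $X\subseteq W(A)$. Compactness gives the first claim.

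For the second, work by transfer in the standard model. Choose $N$ beyond the supports of the elements of $A$, and put
$$\nu(x)=\#\{i\ge N:x_i\ne x_{i+1}\}.$$
Then $\nu\le m$ on $P_m(A)$. Since vectors have finite support, $\nu(y)>\nu(x)$ for all $y\ne x$ sufficiently close to $x$. Hence the derived set of $\{\nu\le j\}$ lies in $\{\nu\le j-1\}$. ∎

## 5. Elimination of imaginaries

Work in a monster model of $T_1$, and write $\ulcorner X\urcorner$ for the code of $X$. We use Hrushovski's criterion as stated in [J, Theorem 3.1]. A theory eliminates imaginaries in a collection of sorts $\mathcal G$ if:

1. every nonempty definable subset $X$ of the home sort belongs to a global $\operatorname{acl}^{eq}(\ulcorner X\urcorner)$-definable type;
2. every global definable type in finitely many home-sort variables has a possibly infinite code in $\mathcal G$;
3. every finite set of finite tuples from $\mathcal G$ has a code in $\mathcal G$.

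Balls are definably linearly ordered, first by radius and then by position. This gives condition 3. Theorem 4 therefore follows from Lemmas 5.3 and 5.4.

A *cut* is a nonempty definable initial segment $\Lambda\subseteq\Gamma$. It is *coarse* if $\Lambda+H_i=\Lambda$ for some $i\in I$.

**Lemma 5.1.** *Let $\Lambda$ be a coarse cut.*

*(a) For some ball $B$, $\Lambda$ is $\{x:x<B\}$ or $\{x:x<B\}\cup B$.*

*(b) Every definable subset of $\Gamma$ contains, or is disjoint from, a nonempty final segment of $\Lambda$.*

*Proof.* By transfer, work in the standard model. Let $j$ be least such that the projection of $\Lambda$ to coordinates $0,\dots,j$ has no maximum. It exists because $\Lambda$ is coarse. There are then $b_0,\dots,b_{j-1}\in\mathbb R$ and $r\in\mathbb R\cup\{+\infty\}$ such that the sets
$$F_{r'}=\{x:x_l=b_l\text{ for }l<j,\ \ r'<x_j<r\}\qquad(r'<r)$$
are final segments of $\Lambda$. For (a), take $B=(b_0,\dots,b_{j-1},r,0,\dots)+H_{j+1}$ if $r$ is finite, and $B=(b_0,\dots,b_{j-1},0,\dots)+H_j$ otherwise.

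For (b), consider $qx+c$ with $q\in\mathbb Q^\times$ and $c\in\Gamma$. On a small enough $F_{r'}$, its coordinates below $j$ are constant, and its $j$-th coordinate stays in one component of $\mathbb R\setminus\{0,1\}$. So its sign and its values under $\psi,s,p$ are constant there. By induction, each term equals $\infty$ or some $qx+c$ with $q\in\mathbb Q$ on a small enough $F_{r'}$. Each atomic formula therefore has constant truth value on some $F_{r'}$. Apply Fact A. ∎

**Lemma 5.2.** *Every cut is coded by a ball.*

*Proof.* A cut with a maximum is coded by that point. A proper subball of a ball is neither cofinal nor coinitial in it. So in either case of Lemma 5.1(a), $B$ is determined by $\Lambda$ and codes it.

Suppose now that $\Lambda$ is not coarse and has no maximum. For each $i\in I$, exactly one ball $B_i$ of radius $i$ meets both $\Lambda$ and its complement. By Facts A and B, there is a definable choice $g(i)\in B_i\cap\Lambda$ with
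$$g(i)=c+\sum_jq_j\psi_{i+j}\quad\text{for large }i.$$
Put $q=\sum_jq_j\in\mathbb Q$. The balls $B_i-q\psi_i$ converge to $c$, so $c$ is definable over $\ulcorner\Lambda\urcorner$.

Conversely, $x\in\Lambda$ if and only if $x\le g(i)$ for all large $i$. For the forward direction, choose $x'\in\Lambda$ with $x'>x$; then $x<B_i$ whenever $i>v(x'-x)$. Thus $\Lambda$ is definable over $c$. ∎

**Lemma 5.3.** *Every nonempty definable $X\subseteq\Gamma\cup\{\infty\}$ belongs to a global $\ulcorner X\urcorner$-definable type.*

*Proof.* We may assume $\infty\notin X$. If $X$ has interior, let $i\in I$ be least such that $X$ contains a ball of radius $i$. Let $X_0$ be the union of these balls.

Otherwise $X$ has an isolated point, by Lemma 4.2. In that case let $i\in I$ be least such that
$$X_0=\{x\in X:X\cap(x+H_i)=\{x\}\}$$
is nonempty.

In both cases $X_0$ is $\ulcorner X\urcorner$-definable. If it has a maximum, take the type of that point. If not, its downward closure $\Lambda$ satisfies $\Lambda+H_i=\Lambda$. By Lemma 5.1(b), the definable sets containing a nonempty final segment of $\Lambda$ form a complete $\ulcorner\Lambda\urcorner$-definable type. It contains $X_0$, which is cofinal in $\Lambda$. ∎

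**Lemma 5.4.** *Every global definable type $\mathfrak p$ in finitely many variables is coded by a set of balls.*

*Proof.* Let $C=\operatorname{dcl}^{eq}(\ulcorner\mathfrak p\urcorner)$ and $E=C\cap\Gamma$. Let $\sigma$ be an automorphism fixing every ball in $C$. We must show that $\sigma\mathfrak p=\mathfrak p$. By Lemma 5.2, $\sigma$ fixes every $C$-definable cut.

Take $a\models\mathfrak p$ and $a'\models\sigma\mathfrak p$ in an extension. The symbols $\Gamma,\Psi,I$ still refer to the monster model. Call a pair *matched* if it has the form
$$(\tau(a)+m,\ \tau(a')+m),$$
where $\tau$ is a term over $E$ and $m\in\Gamma\cup\{\infty\}$.

*Claim 1. The entries of a matched pair are both $\infty$, or are both finite with the same sign.*

The formula $\tau(x)=\infty$ is fixed by $\sigma$. If $\tau(a)$ is finite, the initial segments $\{m\in\Gamma:m<\tau(a)\}$ and $\{m\in\Gamma:m\le\tau(a)\}$ are $C$-definable, hence fixed by $\sigma$. So they equal the corresponding sets for $\tau(a')$. This proves Claim 1.

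*Claim 2. Matched pairs are closed under all function symbols.*

This is clear for the linear operations and for the pair $(\infty,\infty)$. Let $u=\tau(a)$ and $u'=\tau(a')$ be finite, and let $F\in\{\psi,s\}$.

For $m\in\Gamma$, the value $F(u+m)$ lies in $\Psi$ or above $\Psi$. Indeed, if it has an upper bound in $\Psi$, it has a least one by definability of $\mathfrak p$, and it equals that bound by discreteness. Put $g(m)=i$ if $F(u+m)=\psi_i$ with $i\in I$, and $g(m)=\infty$ otherwise.

The function $g$ is $C$-definable. By (2), for each $i\in I_\infty$ the set $G_i=\{m:g(m)\ge i\}$ is empty or a ball of radius $i$. There are two cases.

- If there is a largest $i$ with $G_i\ne\emptyset$, then $g$ is definable from the ball $G_i\in C$.
- Otherwise $G_i\neq\emptyset$ exactly for $i\in I$. Put $\Lambda=\{m:m<G_i\text{ for some }i\in I\}$. For $i\in I$, $G_i$ is the unique ball of radius $i$ meeting both $\Lambda$ and its complement. So $g$ is definable from the $C$-definable cut $\Lambda$.

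In both cases $\sigma$ fixes $g$. Hence $u'$ gives the same function $g$.

If $g(m)\in I$, then $F(u+m)=F(u'+m)\in\Gamma$, which gives a matched pair. If $g(m)=\infty$, then $G_\infty=\{m\}$, so $m\in E$ and $F(\tau+m)$ is itself a term over $E$.

For $p$, use the function $g$ attached to $F=s$. If $g(m)=\infty$, then again $m\in E$. Otherwise $s(u+m)=s(u'+m)=\phi\in\Psi$. By Claim 1, $u+m=p\phi$ if and only if $u'+m=p\phi$. By (1), $p(u+m)$ and $p(u'+m)$ are then the same element of $\Gamma\cup\{\infty\}$. This proves Claim 2.

By Claim 2, $(\tau(a),\tau(a'))$ is matched for every term $\tau$ over the monster model. Apply Claim 1 to terms and their differences. Then $a$ and $a'$ satisfy the same atomic formulas, and Fact A gives $\sigma\mathfrak p=\mathfrak p$. ∎

## 6. A dimension is determined by its gauge

Let $d$ be a dimension on a model of $T_1$ or $T_2$. Put $\|x\|=d([0,|x|])$. The axioms imply that $d$ is monotone, invariant under definable bijections, and additive on products.

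For every $n$, the map $(\phi_1,\dots,\phi_n)\mapsto\sum_j2^j\phi_j$ embeds $\Psi^n$ in $\Gamma$, because $\Psi$ is linearly independent. For $T_2$, the map $(c_1,\dots,c_n)\mapsto\sum_jc_je_j$ embeds $k^n$ in $\Gamma$. So $d(\Psi)=0$ and, for $T_2$, $d(k)=0$. By monotonicity and (A3),
$$d(X)=\sup_zd(h^{-1}(z))\tag{5}$$
whenever $h$ is a definable map from $X$ into a finite product of copies of $I_\infty$, $k$ and finite sets.

**Lemma 6.1.** *For nonempty definable order-convex $C\subseteq\Gamma$,*
$$d(C)=\sup_{a,b\in C}\|b-a\|.$$
*Moreover, $\|\cdot\|$ is a gauge.*

*Proof.* Let $r$ be the supremum. Clearly $d(C)\ge r$. Fix $a\in C$ and put $C^+=\{x\in C:x\ge a\}$. The triangle $\{(x,y)\in(C^+)^2:y\le x\}$ has fibers $[a,x]$, so its dimension is at most $d(C^+)+r$. The triangle and its reflection cover $(C^+)^2$. Hence $2d(C^+)\le d(C^+)+r$, that is, $d(C^+)\le r$. The other half of $C$ is treated in the same way.

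Taking $C=\Gamma$ gives (G1). Two translates of $[0,|y|]$ cover $[0,2|y|]$, which gives (G2).

For $T_2$ and $i\in I$ we have $H_i=ke_i\oplus H_{i+1}$, so $d(H_i)=d(H_{i+1})$. If $v(x)=i$, then
$$|x|/2+H_{i+1}\subseteq[0,|x|]\subseteq H_i.$$
Thus $\|x\|=d(H_i)=d(H_{i+1})$, which gives (G3). ∎

The next lemma takes the place of the definability axiom.

**Lemma 6.2.** *Let $C\subseteq\Gamma^n\times\Gamma$ be nonempty, definable and closed under midpoints. Let $Y$ be its projection to $\Gamma^n$. Then*
$$d(C)=d(Y)+\sup_{b\in Y}d(C_b).$$

*Proof.* The inequality $\le$ is (A3). Fix $b\in Y$. The set $Y'=(b+Y)/2$ lies in $Y$ and has dimension $d(Y)$. If $(y,z)\in C$, the fiber over $(b+y)/2$ contains $(C_b+z)/2$. So every fiber over $Y'$ has dimension between $d(C_b)$ and $1$. Applying (A3) over $Y'$ gives $d(C)\ge d(Y)+d(C_b)$. ∎

**Proposition 6.3.** *Two dimensions with the same gauge agree on all definable sets.*

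*Proof.* We treat subsets of $\Gamma^n$ by induction on $n$. By Proposition 4.1 and (5), it suffices at each stage to treat cells. Use Lemma 6.1 for $n=1$ and Lemma 6.2 for the inductive step. ∎

## 7. Every gauge comes from a dimension

Fix a gauge on $\mathcal M$. The axioms give $\|x+y\|\le\max(\|x\|,\|y\|)$ and $\|cx\|=\|x\|$ for $c\in K^\times$. For $T_2$ they also give $\|x\|=\|e_{v(x)+m}\|$ for all $m\in\mathbb N$.

**Lemma 7.1.** *Let $A\subseteq\Gamma$ be finite, $m\in\mathbb N$, $c\in\Gamma$ and $\delta\ge0$. Some $x\in[c,c+\delta]$ satisfies $\|x-y\|\ge\|\delta\|$ for all $y\in P_m(A)$.*

*Proof.* Assume $\delta>0$ and put $i=v(\delta)$. In each case we prove a sufficient first-order statement in the standard model and then transfer it.

For $T_1$, the $i$-th coordinate takes at most $N$ values on $P_m(A)$, where $N$ depends only on $m$ and $|A|$. On $[c,c+\delta]$ it takes all values in a real interval of length $\delta_i>0$. Choose $x$ with $|x_i-y_i|\ge\delta_i/(2N)$ for all $y\in P_m(A)$. Then
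$$3N|x-y|\ge\delta\quad\text{for all }y\in P_m(A).$$

For $T_2$, project to the coordinates $i+1,\dots,i+m+1$. The image of $A\cup\Psi$ is finite. So the image of $P_m(A)$ is a finite union of proper subspaces of $\mathbb R^{m+1}$. The image of $[c,c+\delta]$ is all of $\mathbb R^{m+1}$. Hence some $x$ in the interval satisfies
$$v(x-y)\le i+m+1\quad\text{for all }y\in P_m(A).\qquad∎$$

For $\delta\in(\Gamma^{\ge0})^n$, call $X\subseteq\Gamma^n$ *$\delta$-thick* if
$$\exists c_1\,\forall x_1\in[c_1,c_1+\delta_1]\ \cdots\ \exists c_n\,\forall x_n\in[c_n,c_n+\delta_n]:\ (x_1,\dots,x_n)\in X.$$
For nonempty definable $X$, put
$$D(X)=\sup\Big\{\sum_j\|\delta_j\|:X\text{ is $\delta$-thick}\Big\}\in[0,n].$$

Let $\mathcal M^*$ be the ultrapower of $\mathcal M$ by a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Give it the gauge $\|[x_m]\|=\lim_{\mathcal U}\|x_m\|$, and define $D$ there in the same way.

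For uniformly bounded functions, the supremum of their ultralimit over an ultraproduct is the ultralimit of their suprema. Since thickness is first-order, Łoś's theorem gives
$$D([X_m])=\lim_{\mathcal U}D(X_m)\tag{6}$$
for uniformly definable nonempty sets $X_m$.

### A rank on tuples

In this subsection we work in $\mathcal M^*$, so $K$ is $\mathbb Q$ or $k^*$. Put $\operatorname{dist}(x,W)=\inf_{w\in W}\|x-w\|$. For a tuple $a$ and a finite set $A$ in $\Gamma^*$, define
$$\rho(a/A)=\sum_{j=1}^n\operatorname{dist}\big(a_j,W(Aa_1\dots a_{j-1})\big).$$

For $r>0$, the set $W_r=W(A)+\{x:\|x\|<r\}$ is a $K$-subspace. The $j$-th summand is at least $r$ exactly when $a_j\notin W_r+\operatorname{span}_K(a_1,\dots,a_{j-1})$. Therefore
$$\rho(a/A)=\int_0^1\dim_K\big((W_r+\operatorname{span}_Ka)/W_r\big)\,dr.$$
So $\rho$ is invariant under permutations of the tuple, and
$$\rho(ab/A)=\rho(a/A)+\rho(b/Aa)=\rho(b/A)+\rho(a/Ab).\tag{7}$$
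Adding elements of $\Psi^*$ to $A$ does not change $\rho$.

**Proposition 7.2.** *Let $X\subseteq(\Gamma^*)^n$ be nonempty and $A$-definable. For every $a\in X$ there is a box $a+U\prod_j[0,\delta_j]\subseteq X$, with $U$ lower unitriangular over $K$ and $\sum_j\|\delta_j\|\ge\rho(a/A)$. Moreover,*
$$D(X)=\sup_{a\in X}\rho(a/A).$$

*Proof.* Fix $a\in X$. For $q\in K^n$, put $N(q)=\operatorname{dist}(q\cdot a,W(A))$. The sets $\{N\le r\}$, $r\ge0$, form a chain of subspaces of $K^n$. So $N$ takes finitely many values.

Among the vectors with $j$-th entry $1$ and later entries $0$, choose $q^{(j)}$ minimizing $N$. Put $r_j=N(q^{(j)})$. Then $\rho(a/A)=\sum_jr_j$. We claim that
$$N\Big(\sum_lc_lq^{(l)}\Big)\ge r_j\quad\text{whenever }c_j\ne0.\tag{8}$$
Let $q$ be the sum and $l$ the largest index with $c_l\ne0$. Minimality gives $N(q)\ge r_l$. Hence $N(q-c_lq^{(l)})\le\max(N(q),r_l)=N(q)$, and (8) follows by induction on $l$.

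Let $U$ be the inverse of the matrix with rows $q^{(j)}$, and let $u_j$ be its columns. By (8), $q\cdot u_j\ne0$ implies $N(q)\ge r_j$.

By Proposition 4.1 there is a finite set $\mathcal F$ of $A$-forms $\ell(x)=q_\ell\cdot x+w_\ell$ with
$$\{x:\operatorname{lt}\ell(x)=\operatorname{lt}\ell(a)\text{ for all }\ell\in\mathcal F\}\subseteq X.$$
We may include the coordinate functions in $\mathcal F$. Put
$$\mu_j=\min\{|\ell(a)|:\ell\in\mathcal F,\ q_\ell\cdot u_j\ne0\}.$$
Since $\|\ell(a)\|\ge N(q_\ell)$, we have $\|\mu_j\|\ge r_j$.

For $T_1$, take $\delta_j=\mu_j/M$, where the integer $M$ exceeds every $2\sum_l|q_\ell\cdot u_l|$. For $T_2$, take $\delta_j=e_{v(\mu_j)+1}$. In both cases $\|\delta_j\|=\|\mu_j\|\ge r_j$. For $y\in\prod_j[0,\delta_j]$,
$$\ell(a+Uy)-\ell(a)=\sum_j(q_\ell\cdot u_j)y_j.$$
For $T_1$, this has absolute value at most $|\ell(a)|/2$. For $T_2$, it is zero or has value greater than $v(\ell(a))$. Either way $\operatorname{lt}\ell$ is unchanged, so the box lies in $X$. Since $U$ is lower unitriangular, the box is $\delta$-thick. Thus $D(X)\ge\rho(a/A)$.

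For the converse, every interval $[c,c+\varepsilon]$ in $\Gamma^*$ contains, for each finite $B$, a point $x$ with $\operatorname{dist}(x,W(B))\ge\|\varepsilon\|$. To find it, represent $c,\varepsilon,B$ by sequences and apply Lemma 7.1 with parameter $m$ in the $m$-th factor. If $X$ is $\delta$-thick, we can therefore choose $a_1,\dots,a_n$ successively so that $a\in X$ and $\rho(a/A)\ge\sum_j\|\delta_j\|$. ∎

### Interpretable sets

A *presentation* of a nonempty interpretable set $Y$ consists of a definable surjection $\pi:X\to Y$, with $X\subseteq\Gamma^n$, and a definable map $h:Y\to I_\infty^m$, such that $D(\pi^{-1}(y))$ depends only on $h(y)$.

**Lemma 7.3.** *Every nonempty interpretable set has a presentation.*

*Proof.* For $T_1$, Theorem 4 and compactness let us assume that $Y$ is a set of $m$-tuples of balls. Let $h$ give their radii. Put
$$X=\{(i,x)\in I_\infty^m\times\Gamma^m:(x_j+H_{i_j})_j\in Y\},$$
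embedding $I_\infty$ in $\Gamma$ by $i\mapsto e_i$, and let $\pi$ be the natural map. Fibers with the same radii are translates of each other, so they have the same $D$.

For $T_2$, take any definable surjection $\pi:X\to Y$ with $X\subseteq\Gamma^n$. A $\delta$-thick set remains thick when each $\delta_j$ is decreased to $e_{v(\delta_j)+1}$, which has the same gauge. So $D(\pi^{-1}(y))$ depends only on
$$R_y=\{i\in I_\infty^n:\pi^{-1}(y)\text{ is }(e_{i_1},\dots,e_{i_n})\text{-thick}\}.$$
By Theorem 3(b) and compactness, all the $R_y$ occur in one definable family indexed by some $I^m$. Let $h(y)$ be the lexicographically least index of $R_y$. ∎

Given a presentation in $\mathcal M$ or $\mathcal M^*$, put
$$\omega(a)=D(\pi^{-1}(\pi a)),\qquad X_a=\{x\in X:h\pi x=h\pi a\},$$
and define
$$d(Y)=\sup_{a\in X}\big(D(X_a)-\omega(a)\big)\ge0.$$
For now this may depend on the presentation. Subsets of $Y$ receive the restricted presentation, so singletons get the value $0$.

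By (6), an ultraproduct of uniformly definable presentations is a presentation, and $d$ commutes with ultralimits. In particular $d(Y^*)=d(Y)$.

For a presentation in $\mathcal M^*$ defined over $A$, each $X_a$ is defined over $A$ and finitely many elements of $\Psi^*$. Also $\omega$ is constant on $X_a$. So Proposition 7.2 gives
$$d(Y)=\sup_{a\in X}\big(\rho(a/A)-\omega(a)\big).\tag{9}$$

**Proposition 7.4.** *The value $d(Y)$ is independent of the presentation. It defines a dimension on the interpretable sets of $\mathcal M$, with the given gauge, and $d=D$ on subsets of $\Gamma^n$.*

*Proof.* Let $f:Y\to Y'$ be a definable surjection. Take presentations with maps $\pi:X\to Y$ and $\pi':X'\to Y'$, with everything defined over $A$. Let $\Sigma$ be the supremum of
$$\rho(aa'/A)-\omega(a)-\omega'(a')$$
over all $(a,a')\in X^*\times X'^*$ with $f\pi a=\pi'a'$. We compute $\Sigma$ in two ways using (7).

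For fixed $a$, the tuple $a'$ ranges over an $Aa$-definable fiber of $\pi'$. By Proposition 7.2, the supremum of $\rho(a'/Aa)-\omega'(a')$ over this fiber is $0$. Hence $\Sigma=d(Y)$, by (9).

For fixed $a'$, apply (9) over $Aa'$ to the set $f^{-1}(\pi'a')$. This gives
$$d(Y)=\Sigma=\sup_{a'\in X'^*}\Big(\rho(a'/A)-\omega'(a')+d\big(f^{-1}(\pi'a')\big)\Big).$$

If $d$ lies in $[r,r']$ on all fibers of $f$ in $\mathcal M$, the same holds in $\mathcal M^*$, by taking ultralimits. Applying (9) to $Y'$ yields
$$d(Y')+r\le d(Y)\le d(Y')+r'.$$
Taking $f$ to be the identity proves independence of the presentation. The general case is then (A3). Axiom (A2) follows from (9).

The identity presentation, with $h$ constant, gives $d=D$ on subsets of $\Gamma^n$. In particular $d([0,|x|])=\|x\|$ and $d(\Gamma)=1$, which completes (A1). ∎

## 8. Proofs of the remaining statements

*Proof of Theorem 1.* Part (a) follows from Lemma 6.1 and Propositions 6.3 and 7.4.

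For (b), a box $a+U\prod_j[0,\delta_j]$ has dimension $\sum_j\|\delta_j\|$, so $d(X)$ is at least the stated supremum. By Proposition 7.2, $X^*$ contains boxes whose sums $\sum_j\|\delta_j\|$ approach $D(X^*)=d(X)$. By Łoś's theorem, so does $X$.

For (c), existence is Proposition 7.4. Let $d'$ be any extension of $d$, and take a presentation of $Y$. By (A3),
$$d'\big(h^{-1}(h\pi a)\big)=D(X_a)-\omega(a)\qquad(a\in X).$$
Equation (5) holds for $d'$ by the same proof, so these values determine $d'(Y)$. ∎

*Proof of Corollary 2.* By Theorem 1(b), a dimension is integer-valued exactly when its gauge is $\{0,1\}$-valued. The $\{0,1\}$-valued maps satisfying (G1) and (G2) are the indicator functions of $\Gamma\setminus\Delta$, for proper convex subgroups $\Delta$.

If $d$ is definable in families, then $\Delta=\{x:d([0,|x|])=0\}$ is definable. Conversely, if $\Delta$ is definable, then $D$ is definable in families, since thickness is first-order. The possible definable $\Delta$ are $\{0\}$ and the $H_{i+1}$ with $i\in I$. In the notation of [GKP] they give $\dim_\infty$ and $\dim_{\psi_i}$. This proves (a).

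In the standard model, elements with the same value of $v$ are archimedean equivalent. So a gauge is determined by the numbers $r_i=\|e_i\|$. Conditions (G1) and (G2) say exactly that these are nonincreasing with $r_0=1$. This proves (b).

For $T_2$, condition (G3) forces $\|e_i\|=\|e_{i+1}\|$. This excludes $\Delta=H_{i+1}$, while $\Delta=\{0\}$ is allowed. In the standard model it forces every $r_i$ to be $1$.

It remains to identify the dimension with $\Delta=\{0\}$. A box with $m$ nonzero sides has a coordinate projection to $\Gamma^m$ with interior: choose an invertible $m\times m$ minor in the corresponding columns of $U$. Conversely, a set with such a projection has dimension at least $m$, by (A3). Theorem 1(b) now gives (c). ∎

*Proof of Theorem 3(c).* Lemma 4.2 gives $1\Rightarrow2\Rightarrow3$. For any set $Z$, removing its limit points leaves a discrete set, so $3\Rightarrow4$. Discrete subsets of $\Gamma$ are nowhere dense, so $4\Rightarrow1$.

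Assume 2. Then $X$ is the image of a definable subset of $k^{|A|+m}\times I^m$ under a definable map. In each fiber choose the lexicographically least $I^m$-part. By Theorem 3(b), the remaining set is semialgebraic, so the usual o-minimal choice picks a point of it definably. This gives a definable injection $X\to k^{|A|+m}\times I^m$. Theorem 3(b) then gives 5.

Finally, for the dimension in Corollary 2(c), $k$ and $I$ have dimension $0$ and nonempty open intervals have dimension $1$. Hence $5\Rightarrow1$. ∎
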